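\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lay}{\mathcal{P}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bohnenblust--Hille inequality on the slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\le n/2$, consider a function $f$ of degree at most $d$ on the slice $\{x\in\{0,1\}^n:\sum_i x_i=k\}$, and normalize its harmonic coefficients so that Parseval's identity holds. We prove a Bohnenblust--Hille (BH) inequality on this non-product space: the $\ell_{2d/(d+1)}$ norm of the coefficients is at most $Cd^{34}\sqrt{n/k}\,\|f\|_\infty$, with $C$ absolute. No further relation between $d$, $k$ and $n$ is needed. The exponent $2d/(d+1)$ is optimal, and for every fixed $d$ the factor $\sqrt{n/k}$ is optimal up to $\sqrt{\log(en/k)}$.

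As consequences we determine the order of the Sidon constants of dense slices, and show that bounded low-degree functions on them can be learned from $O(\log n)$ random samples.
\end{abstract}

\maketitle

\section{Introduction}

For $d\ge1$ put $q_d:=\frac{2d}{d+1}$. In 1931 Bohnenblust and Hille \cite{BH} showed that the $\ell_{q_d}$ norm of the coefficients of an analytic polynomial of degree $d$ is controlled by its supremum on the polytorus, with a constant that does not see the number of variables. The same is true on the Boolean cube \cite{Blei,DMP}: if $g=\sum_{|T|\le d}\widehat g(T)\eps^T$ on $\{-1,1\}^m$, then
\begin{equation}\label{eq:cube}
\Big(\sum_{|T|\le d}|\widehat g(T)|^{q_d}\Big)^{1/q_d}\le C(d)\|g\|_\infty .
\end{equation}
For a long time the best constants were subexponential in $d$ \cite{BPS,DMP}. Polynomial growth was recently proved by Pellegrino and Teixeira \cite{PT} on the torus and by Ivanisvili \cite{Iv} on the cube; see \cite{STV} for a smaller exponent.

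Eskenazis and Ivanisvili \cite{EI} used \eqref{eq:cube} to learn bounded low-degree functions from $O(\log m)$ samples, and this has led to a search for other domains carrying such an inequality. It is now known for products of cyclic groups \cite{SVZ,BKSVZ}, for Hamming schemes \cite{DGMMM,SV}, and for more general finite local systems \cite{BNPR}. Each of these domains is a product.

\medskip

What happens when the coordinates are dependent? The standard test case is the \emph{slice}, or Johnson scheme,
\[
\Sl_{n,k}:=\Big\{x\in\{0,1\}^n:\sum_{i=1}^n x_i=k\Big\},
\]
with the uniform measure. It is the space of $k$-uniform set families, and of random graphs with a prescribed number of edges. Much of Boolean analysis has been carried over to it, including the KKL theorem \cite{OW}, Friedgut's junta theorem \cite{W,F}, the invariance principle \cite{FM} and the Kindler--Safra theorem \cite{KK}. To our knowledge no BH inequality has been proved on the slice, even with an unspecified dependence on the degree. In this article we prove one for all slices and all degrees.

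Passing to complements, we assume $1\le k\le n/2$, and we write $p:=k/n$. A multilinear polynomial $F$ is \emph{harmonic} if $\sum_i\partial F/\partial x_i=0$. Every $f:\Sl_{n,k}\to\C$ is the restriction of a unique harmonic multilinear polynomial of degree at most $k$ \cite{Du,F,FM},
\begin{equation}\label{eq:expansion}
f(x)=\sum_{|S|\le k}a_Sx^S,\qquad x^S:=\prod_{i\in S}x_i .
\end{equation}
The function $f$ has \emph{degree at most $d$} if it is the restriction of some polynomial of degree at most $d$. Equivalently, $a_S=0$ for $|S|>d$. Writing $t^{\underline j}:=t(t-1)\cdots(t-j+1)$, we set
\begin{equation}\label{eq:normalization}
\widehat f(S):=\sqrt{w_{|S|}}\;a_S,\qquad w_j:=\frac{k^{\underline j}\,(n-k)^{\underline j}}{n^{\underline{2j}}}.
\end{equation}
This is the normalization for which $\sum_S|\widehat f(S)|^2=\E|f|^2$. We write $\|\widehat f\|_q$ for the $\ell_q$ norm of the family $(\widehat f(S))_S$.

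Our main result reads as follows.

\begin{theorem}[BH inequality on the slice]\label{thm:main}
There is an absolute constant $C$ such that for all $1\le d\le k\le n/2$ and all $f:\Sl_{n,k}\to\C$ of degree at most $d$,
\begin{equation}\label{eq:main}
\|\widehat f\|_{\frac{2d}{d+1}}\le C\,d^{34}\sqrt{\frac nk}\;\|f\|_\infty .
\end{equation}
\end{theorem}

On slices of density bounded below, the constant is thus dimension-free and polynomial in $d$, as on the cube. On sparse slices the density enters only through the square root $\sqrt{n/k}$, whatever the degree. This factor is sharp for $d=1$. For fixed $d\ge2$ it is sharp up to $\sqrt{\log(en/k)}$, a gap that we have not closed. We make no claim that the power of $d$ is optimal.

\medskip

The proof passes from the slice to a random product of small slices, and from there to a random cube. The second passage restricts each factor to two points. Slote, Volberg and Zhang \cite{SVZ} reduce cyclic groups to the cube by a restriction to two fixed points; ours are random, as in classical symmetrization (see \cite[Chapter 10]{OD}). Random cubes inside the slice appear, for example, in \cite{KK}. We also use one step of the splitting into two halves from \cite{PT,Iv}.

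Section \ref{sec:obstacle} explains why the known product inequalities do not give Theorem \ref{thm:main} directly. Section \ref{sec:proof} contains the proof, and Section \ref{sec:applications} the applications to Sidon constants and learning. The lower bounds are in Appendix \ref{sec:sharp}.

Throughout, $C$ denotes an absolute constant whose value may change.

\section{The obstacle: the slice does not control the cube}\label{sec:obstacle}

One might try to regard \eqref{eq:expansion} as a polynomial on $\{0,1\}^n$ and apply \eqref{eq:cube}. But the supremum can be much larger there. Suppose that $2d$ divides $n$, split $[n]$ into equal parts $U_1,U_1',\dots,U_d,U_d'$, and take the harmonic polynomial
\[
F(x)=\prod_{s=1}^d\Big(\sum_{i\in U_s}x_i-\sum_{i\in U_s'}x_i\Big).
\]
Its maximum on the cube is $(n/2d)^d$, whereas $|F|\le(k/d)^d$ on the slice by the inequality of the means. So this comparison costs at least $(n/2k)^d$, which is exponential in $d$ already for $k=n/4$.

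It is better to look for product spaces \emph{inside} the slice, by cutting the coordinates into blocks of size $B$ and fixing the number of ones in each block. This removes one of the $B$ linear degrees of freedom of each block. At level $d$ one expects the loss to compound to about $(1-1/B)^d$, so $B$ should be at least of order $d$. But then a block may have exponentially many states in $d$, while the polynomial bounds of \cite{SV,BNPR} are for a fixed alphabet, with an exponent that depends on it.

The way out is that only $B$ functions on each block matter, namely the centered coordinates. We prove a BH inequality for such partial systems in which the number of states does not appear. Averaging over all choices of blocks then returns the harmonic coefficients exactly, by Schur's lemma.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin on a finite product probability space $\Omega=\Omega_1\times\dots\times\Omega_m$. A function on $\Omega$ has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ factors.

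\begin{defn}[Admissible systems]
Let $B\ge1$, and let $I_1,\dots,I_m$ be disjoint index sets, called \emph{blocks}, with $|I_t|\le B$. Real functions $\phi_i:\Omega_t\to\mathbf R$, $i\in I_t$, form a \emph{$B$-admissible system} if
\[
\E\phi_i=0,\qquad |\phi_i|\le\sqrt B,\qquad
\Big\|\sum_{i\in I_t}b_i\phi_i\Big\|_2\le\|b\|_2\quad\text{for all $t$ and $b$}.
\]
A set $S$ is \emph{scattered} if it lies in the union of the blocks and meets each block at most once. For such $S$ we put $\phi^S:=\prod_{i\in S}\phi_i$ and $\bl(S):=\{t:S\cap I_t\neq\emptyset\}$.
\end{defn}

Sums involving $\phi^S$ are always over scattered sets. The Gram matrix of the $\phi^S$ is block diagonal according to $\bl(S)$, and each diagonal block is a tensor product of contractions. Hence
\begin{equation}\label{eq:bessel}
\Big\|\sum_Sb_S\phi^S\Big\|_2\le\|b\|_2 .
\end{equation}

From the cube we need the level-by-level form of \eqref{eq:cube}. Let $L(d)$ be the least constant such that
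\begin{equation}\label{eq:level}
\Big(\sum_{|T|=r}|\widehat g(T)|^{q_r}\Big)^{1/q_r}\le L(d)\|g\|_\infty
\end{equation}
for all $1\le r\le d$, all $m$, and all $g:\{-1,1\}^m\to\C$ of degree at most $d$. Clearly $L(d)\ge1$.

\begin{prop}[{\cite[Theorem 1.2]{Iv}}]\label{prop:cube}
$L(d)\le Cd^{27}$.
\end{prop}

Indeed, if $s_r$ is the left side of \eqref{eq:level}, the cited theorem states that $(\sum_{r\le d}s_r^2r^{-10})^{1/2}\le Cd^{22}\|g\|_\infty$.

We also use a standard mixed-norm consequence of the inequalities of H\"older and Minkowski, which goes back to Blei (see \cite[Lemma 3.4]{PT} or \cite[Section 2]{Iv}). If $r+r'=j$ with $r,r'\ge2$, then every finite matrix $(M_{T,T'})$ satisfies
\begin{equation}\label{eq:blei}
\|M\|_{q_j}\le
\Big(\sum_T\|M_{T,\cdot}\|_2^{q_r}\Big)^{\frac1{q_r}\cdot\frac rj}
\Big(\sum_{T'}\|M_{\cdot,T'}\|_2^{q_{r'}}\Big)^{\frac1{q_{r'}}\cdot\frac{r'}j},
\end{equation}
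where $\|M\|_{q_j}$ is the $\ell_{q_j}$ norm of the entries.

The first lemma replaces hypercontractivity, whose constants would depend on the smallest atom of $\Omega_t$.

\begin{lemma}\label{lem:projection}
Let $(\phi_i)$ be $B$-admissible, $j\ge1$ and $r\ge2$. Then for every $h:\Omega\to\C$,
\[
\Big(\sum_{|S|=j}\big|\E[h\phi^S]\big|^2\Big)^{1/2}\le(4B)^{2j/r}\|h\|_{q_r}.
\]
\end{lemma}

\begin{proof}
Let $P=\sum_{|S|=j}b_S\phi^S$ with $\|b\|_2=1$. By duality it suffices to prove $\|P\|_{q_r'}\le(4B)^{2j/r}$, where $q_r'$ is the conjugate exponent. We have $\frac1{q_r'}=\frac{1-\theta}2+\frac\theta4$ with $\theta=2/r\le1$. By H\"older's inequality and \eqref{eq:bessel}, it is enough to show $\|P\|_4\le(4B)^j$.

Take independent $\omega,\omega'\in\Omega$ and, for $U\subset[m]$ with $|U|=j$, put
\[
Q_U:=\sum_{\bl(S)=U}b_S\prod_{i\in S}\big(\phi_i(\omega)-\phi_i(\omega')\big).
\]
Then $P(\omega)=\E_{\omega'}\sum_UQ_U$. Exchanging $\omega_t$ and $\omega_t'$ changes the sign of exactly those $Q_U$ with $t\in U$. So $\sum_UQ_U$ has the same law as $\sum_U\eps^UQ_U$, where $\eps$ is a vector of independent random signs. Jensen's inequality, followed by Bonami's inequality in $\eps$ \cite[Chapter 9]{OD}, gives
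\[
\|P\|_4\le3^{j/2}\Big\|\Big(\sum_U|Q_U|^2\Big)^{1/2}\Big\|_\infty .
\]
Each $Q_U$ has at most $B^j$ terms, so $|Q_U|^2\le(4B)^jB^j\sum_{\bl(S)=U}|b_S|^2$. Therefore $\|P\|_4\le(2\sqrt3\,B)^j\le(4B)^j$.
\end{proof}

\begin{prop}[BH inequality for admissible systems]\label{prop:product}
Let $(\phi_i)$ be $B$-admissible and let $f:\Omega\to\C$ have degree at most $d$. Put $\gamma(S):=\E[f\phi^S]$ for scattered $S$. Then for $1\le j\le d$,
\[
\Big(\sum_{|S|=j}|\gamma(S)|^{q_j}\Big)^{1/q_j}\le CB^{11/2}d^{1/2}L(d)\|f\|_\infty .
\]
\end{prop}

\begin{proof}
Assume $\|f\|_\infty=1$.

First let $j\le3$. For signs $\eta=(\eta_i)$, the Riesz product
\[
R_\eta:=\prod_{t=1}^m\Big(1+B^{-3/2}\sum_{i\in I_t}\eta_i\phi_i\Big)
\]
is a probability density on $\Omega$. So the polynomial
\[
\eta\longmapsto\E[fR_\eta]=\sum_SB^{-3|S|/2}\gamma(S)\eta^S
\]
is bounded by $1$. It has degree at most $d$, because $\gamma(S)=0$ for $|S|>d$. Now \eqref{eq:level} gives the bound $B^{9/2}L(d)$.

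Next let $j\ge4$, and take $r\in\{\lfloor j/2\rfloor,\lceil j/2\rceil\}$. Then $r\ge2$ and $2j/r\le5$. Choose independent $y,z\in\Omega$. For $\eps\in\{-1,1\}^m$, let $g_{y,z}(\eps)$ be the value of $f$ at the point whose $t$-th coordinate is $y_t$ if $\eps_t=1$ and $z_t$ if $\eps_t=-1$. This function has degree at most $d$ and is bounded by $1$. Thus
\begin{equation}\label{eq:twopoint}
\sum_{|T|=r}\E_{y,z}|\widehat{g}_{y,z}(T)|^{q_r}\le L(d)^{q_r}.
\end{equation}

Fix $T\subset[m]$ with $|T|=r$. For $i\in I_t$ define
\[
\psi_i(y_t,z_t):=\frac{\phi_i(y_t)\mp\phi_i(z_t)}{\sqrt2},
\]
with the minus sign if $t\in T$ and the plus sign otherwise. These functions have mean zero and the same Gram matrix as the $\phi_i$. Hence they form a $2B$-admissible system on $\prod_t\Omega_t^2$. We claim that
\begin{equation}\label{eq:identity}
\E_{y,z}\big[\widehat g_{y,z}(T)\,\psi^S\big]=2^{-|S|/2}\gamma(S)\qquad\text{whenever }\bl(S)\supset T .
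\end{equation}
Both sides are linear in $f$ and make sense for every $f$, so we may check this for $f=\prod_th_t(\omega_t)$. In that case
\[
\widehat g_{y,z}(T)=\prod_{t\in T}\frac{h_t(y_t)-h_t(z_t)}2\prod_{t\notin T}\frac{h_t(y_t)+h_t(z_t)}2 .
\]
A block containing $i\in S$ contributes $2^{-1/2}\E[h_t\phi_i]$ to the left side of \eqref{eq:identity}, and any other block contributes $\E h_t$. This proves the claim.

For $|U|=j$ put $u(U):=\big(\sum_{\bl(S)=U}|\gamma(S)|^2\big)^{1/2}$. By \eqref{eq:identity} and Lemma \ref{lem:projection},
\[
\Big(\sum_{U\supset T}u(U)^2\Big)^{1/2}\le2^{j/2}(8B)^5\Big(\E_{y,z}|\widehat g_{y,z}(T)|^{q_r}\Big)^{1/q_r}.
\]
Summing $q_r$-th powers over $T$ and using \eqref{eq:twopoint}, we get
\begin{equation}\label{eq:mixed}
\Big(\sum_{|T|=r}\Big(\sum_{U\supset T}u(U)^2\Big)^{q_r/2}\Big)^{1/q_r}\le2^{j/2}(8B)^5L(d).
\end{equation}

Now set $r=\lfloor j/2\rfloor$ and $r'=\lceil j/2\rceil$. For $|T|=r$ and $|T'|=r'$, let $M_{T,T'}=u(T\cup T')$ if $T\cap T'=\emptyset$, and $M_{T,T'}=0$ otherwise. Each $U$ occurs $\binom jr\ge2^j/(j+1)$ times in this matrix, and $q_j\le2$. So \eqref{eq:blei}, together with \eqref{eq:mixed} for $r$ and for $r'$, yields
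\[
\frac{2^{j/2}}{\sqrt{j+1}}\,\|u\|_{q_j}\le\|M\|_{q_j}\le2^{j/2}(8B)^5L(d).
\]
The factors $2^{j/2}$ cancel. Finally, at most $B^j$ scattered sets have $\bl(S)=U$, and $\frac1{q_j}-\frac12=\frac1{2j}$. H\"older's inequality therefore gives
\[
\Big(\sum_{|S|=j}|\gamma(S)|^{q_j}\Big)^{1/q_j}\le\sqrt B\,\|u\|_{q_j}\le\sqrt{B(j+1)}\,(8B)^5L(d).\qedhere
\]
\end{proof}

\medskip

We return to the slice. For $0\le j\le n/2$, let $\Hm_j$ be the space of arrays $(a_S)_{|S|=j}$ for which $\sum_Sa_Sx^S$ is harmonic. Let $\Pi_j$ be the orthogonal projection onto $\Hm_j$ in $\ell_2\big(\binom{[n]}j\big)$. We use the following classical facts (see \cite{Du,F,FM}). The $\Hm_j$ are irreducible and pairwise non-isomorphic representations of the symmetric group $S_n$, with $\dim\Hm_j=\binom nj-\binom n{j-1}$. Moreover, for every $k\le n/2$, the expansion \eqref{eq:expansion} identifies the functions on $\Sl_{n,k}$ with $\bigoplus_{j\le k}\Hm_j$. We write $a^{(j)}\in\Hm_j$ for the $j$-th component of $f$.

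For distinct indices $u_1,u_1',\dots,u_j,u_j'$, the polynomial
\begin{equation}\label{eq:elementary}
E(x):=\prod_{s=1}^j(x_{u_s}-x_{u_s'})
\end{equation}
is harmonic. Its array $e\in\Hm_j$ has $2^j$ nonzero entries, all equal to $\pm1$. On the slice, $E^2$ is the indicator that each pair contains exactly one $1$, so $\E E^2=2^jw_j$. By Schur's lemma, this gives Parseval's identity in the normalization \eqref{eq:normalization}.

\begin{lemma}\label{lem:harmonic}
For $1\le j\le n/2$, the projection $\Pi_j$ has norm at most $2$ on $\ell_{q_j}$.
\end{lemma}

\begin{proof}
For $|S|=j$, let $\kappa_S\in\Hm_j$ be the average of the arrays $e$ over all choices in \eqref{eq:elementary} with $\{u_1,\dots,u_j\}=S$. Then $\kappa_S(S)=1$ and $\|\kappa_S\|_1\le2^j$.

The linear map $\delta_S\mapsto\kappa_S$ commutes with $S_n$ and takes values in $\Hm_j$. Since $\Hm_j$ occurs exactly once in $\ell_2\big(\binom{[n]}j\big)$, this map equals $c\,\Pi_j$ for a scalar $c$. Taking traces gives $c=\binom nj/\dim\Hm_j\ge1$. Thus
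\begin{equation}\label{eq:kernel}
\Pi_j\delta_S=c^{-1}\kappa_S,\qquad c\ge1,
\end{equation}
and $\Pi_j$ has norm at most $2^j$ on $\ell_1$. It has norm $1$ on $\ell_2$, and $\frac1{q_j}=\frac{1-1/j}2+\frac1j$. The Riesz--Thorin theorem finishes the proof.
\end{proof}

The last ingredient carries Proposition \ref{prop:product} over to the slice.

\begin{lemma}[Averaging Lemma]\label{lem:averaging}
Let $80d^3\le k\le n/2$ and $1\le j\le d$. There are numbers $\nu,\lambda_j$ with
\begin{equation}\label{eq:numbers}
\nu\ge p/4,\qquad w_j\le4\nu^j,\qquad\lambda_j\ge\nu^j/2,
\end{equation}
and a linear map $A_j$ from functions on $\Sl_{n,k}$ to arrays on $\binom{[n]}j$, such that every $f$ of degree at most $d$ satisfies
\[
\Pi_jA_jf=\lambda_ja^{(j)}\qquad\text{and}\qquad
\|A_jf\|_{q_j}\le Cd^6L(d)\,\nu^{(j-1)/2}\|f\|_\infty .
\]
\end{lemma}

Before proving it, we show how it yields the theorem.

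\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\widehat f_j:=\sqrt{w_j}\,a^{(j)}$. We claim that for $1\le j\le d$,
\begin{equation}\label{eq:levelslice}
\|\widehat f_j\|_{q_j}\le Cd^6L(d)\,p^{-1/2}\|f\|_\infty .
\end{equation}
If $k<80d^3$, then H\"older's inequality and Parseval's identity give
\[
\|\widehat f_j\|_{q_j}\le\binom nj^{1/(2j)}\|f\|_2\le\sqrt n\,\|f\|_\infty\le9d^{3/2}p^{-1/2}\|f\|_\infty .
\]
If $k\ge80d^3$, then Lemmas \ref{lem:harmonic} and \ref{lem:averaging} give
\[
\|\widehat f_j\|_{q_j}=\frac{\sqrt{w_j}}{\lambda_j}\,\|\Pi_jA_jf\|_{q_j}
\le Cd^6L(d)\,\nu^{\frac j2-j+\frac{j-1}2}\|f\|_\infty .
\]
The power of $\nu$ is $\nu^{-1/2}\le2p^{-1/2}$, so \eqref{eq:levelslice} holds in both cases.

Since $q_j\le q_d$ and $\widehat f(\emptyset)=\E f$, summing over $j$ gives
\begin{equation}\label{eq:transfer}
\|\widehat f\|_{q_d}\le Cd^7L(d)\sqrt{n/k}\;\|f\|_\infty .
\end{equation}
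It remains to apply Proposition \ref{prop:cube}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:averaging}]
\textbf{Step 1: a random product inside the slice.}
Put $B:=8d$, so that $B^2\le n$, and put $m:=\min\{k,\lfloor n/B\rfloor\}$. Write $k=b_1+\dots+b_m$ with each $b_t\in\{\lfloor k/m\rfloor,\lceil k/m\rceil\}$. If $m=k$, then every $b_t$ equals $1$. Otherwise
\[
\frac km\le\frac{Bp}{1-B/n}\le Bp+\frac{B^2}n\le Bp+1 .
\]
In both cases
\begin{equation}\label{eq:counts}
1\le b_t\le Bp+2\le B-1 .
\end{equation}

A \emph{layout} $\Lay$ is a sequence $I_1,\dots,I_m$ of disjoint subsets of $[n]$ of size $B$. Let $\mu_\Lay$ be the uniform measure on the vectors that have exactly $b_t$ ones in $I_t$ for each $t$, and vanish outside the blocks. This is a product measure over the blocks, and it is supported on $\Sl_{n,k}$. For $i\in I_t$ put
\[
\xi_i:=x_i-\frac{b_t}B,\qquad\nu_i:=\E_{\mu_\Lay}\xi_i^2=\frac{b_t}B\Big(1-\frac{b_t}B\Big).
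\]
Outside the blocks put $\xi_i:=0$ and $\nu_i:=0$. The mean $\nu:=\frac1n\sum_i\nu_i$ does not depend on the layout. By \eqref{eq:counts} and $p\le1/2$,
\[
\nu=\frac1n\sum_tb_t\Big(1-\frac{b_t}B\Big)\ge p\Big(1-p-\frac2B\Big)\ge p(1-p)\Big(1-\frac1{2d}\Big).
\]
Hence $\nu\ge p/4$ and $\nu^j\ge\frac12(p(1-p))^j$. Also
\[
w_j\le\frac{(p(1-p))^j}{1-2j^2/n}\le2(p(1-p))^j\le4\nu^j .
\]
This proves the first two inequalities in \eqref{eq:numbers}.

With $\Lay$ uniformly random, define for $|S|=j$
\[
A_jf(S):=\E_\Lay\Big[\1_{\{S\text{ is scattered}\}}\E_{\mu_\Lay}[f\xi^S]\Big].
\]

\smallskip\noindent\textbf{Step 2: the norm of $A_jf$.}
Fix $\Lay$, and for $i$ in a block put
\[
\phi_i:=\sqrt{\frac{B-1}{B\nu_i}}\;\xi_i .
\]
We have $|\phi_i|\le\sqrt B$, because $\nu_i\ge(B-1)/B^2$. Within a block, $\E\phi_i\phi_{i'}=\delta_{ii'}-1/B$, which is the matrix of an orthogonal projection. So the system is $B$-admissible. As a function on the product of the blocks, $f$ has degree at most $d$.

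Let $\gamma_\Lay(S):=\E_{\mu_\Lay}[f\phi^S]$ if $S$ is scattered, and $\gamma_\Lay(S):=0$ otherwise. Proposition \ref{prop:product} gives, for every layout,
\begin{equation}\label{eq:eachlayout}
\sum_{|S|=j}|\gamma_\Lay(S)|^{q_j}\le\big(Cd^6L(d)\|f\|_\infty\big)^{q_j}.
\end{equation}
Write $\nu_S:=\prod_{i\in S}\nu_i$. Since $(B/(B-1))^{j/2}\le2$,
\[
|A_jf(S)|\le2\E_\Lay\big[\nu_S^{1/2}|\gamma_\Lay(S)|\big].
\]
For fixed $S$, the mean $\E_\Lay\nu_S$ is the $j$-th elementary symmetric mean of the $n$ numbers $\nu_i$. By Maclaurin's inequality it is at most $\nu^j$. We apply H\"older's inequality in $\Lay$, using $\nu_S\le1$, $q_j'\ge2$ and $j/q_j'=(j-1)/2$. The result is
\[
|A_jf(S)|\le2\nu^{(j-1)/2}\Big(\E_\Lay|\gamma_\Lay(S)|^{q_j}\Big)^{1/q_j}.
\]
(For $j=1$ this only uses $\nu_S\le1$.) Summing $q_j$-th powers over $S$ and using \eqref{eq:eachlayout} gives the stated bound on $\|A_jf\|_{q_j}$.

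\smallskip\noindent\textbf{Step 3: the scalar $\lambda_j$.}
The map $f\mapsto\Pi_jA_jf$ goes from $\bigoplus_{l\le k}\Hm_l$ to $\Hm_j$ and commutes with $S_n$. By Schur's lemma it has the form $f\mapsto\lambda_ja^{(j)}$. In particular, the other levels of $f$ contribute nothing. To estimate $\lambda_j$, take the polynomial $E$ in \eqref{eq:elementary} and its array $e$. Then
\[
2^j\lambda_j=\langle A_jE,e\rangle=\E_\Lay\E_{\mu_\Lay}[E\widetilde E],
\qquad\widetilde E:=\sum_{S\text{ scattered}}e_S\,\xi^S .
\]
On the support of $\mu_\Lay$, the difference $E-\widetilde E$ is a sum of functions that each depend on fewer than $j$ blocks. Such functions are orthogonal to $\widetilde E$. So the inner expectation equals $\E_{\mu_\Lay}\widetilde E^2\ge0$.

Let $G$ be the event that no block contains two of the $2j$ indices $u_s,u_s'$. On $G$ we have $\widetilde E=\prod_s(\xi_{u_s}-\xi_{u_s'})$, and the $2j$ variables involved are independent and centered. Hence $\E_{\mu_\Lay}\widetilde E^2=\prod_s(\nu_{u_s}+\nu_{u_s'})$ on $G$. After expansion, the $2^j$ terms have the same expectation on $G$ by symmetry. Therefore
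\[
\lambda_j\ge\E_\Lay\Big[\1_G\prod_{s=1}^j\nu_{u_s}\Big].
\]

To evaluate the right side we may fix the layout and draw $u_1,\dots,u_j,u_1',\dots,u_j'$ in this order, uniformly without replacement. Call an index \emph{free} if it has not been drawn and does not lie in a block already hit. When $u_s$ is drawn, at most $jB$ indices are not free. Since $\nu_i\le1$ and $n\nu\ge k/4$, the conditional expectation of $\nu_{u_s}\1_{\{u_s\text{ free}\}}$ is at least
\[
\frac{n\nu-jB}n\ge\nu\Big(1-\frac{4jB}k\Big).
\]
When $u_s'$ is drawn, it is free with conditional probability at least $1-2jB/n\ge1-jB/k$. Thus
\[
\lambda_j\ge\nu^j\Big(1-\frac{4jB}k\Big)^j\Big(1-\frac{jB}k\Big)^j
\ge\nu^j\Big(1-\frac{5j^2B}k\Big)\ge\frac{\nu^j}2,
\]
because $k\ge80d^3=10d^2B$.
\end{proof}

\begin{rem}
The cube enters only through $L(d)$. By \eqref{eq:transfer}, any improvement of Proposition \ref{prop:cube} improves Theorem \ref{thm:main}.
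\end{rem}

\section{Applications}\label{sec:applications}

In this section $1\le d\le k\le n/2$, and $\beta:=Cd^{34}\sqrt{n/k}$ is the constant in \eqref{eq:main}, with $C\ge4$.

\subsection{Sidon constants}
Let $\mathrm{Sidon}(n,k,d)$ be the largest value of $\|\widehat f\|_1/\|f\|_\infty$ over nonzero $f:\Sl_{n,k}\to\C$ of degree at most $d$.

\begin{prop}\label{prop:sidon}
If $n\ge3d$, then
\[
\frac{(n/d)^{d/2}}{4\sqrt{k\log(en/k)}}\le\mathrm{Sidon}(n,k,d)\le\beta\Big(\frac{en}d\Big)^{\frac{d-1}2}.
\]
In particular, for fixed $d$ and $k/n$ bounded below, $\mathrm{Sidon}(n,k,d)$ has order $n^{(d-1)/2}$.
\end{prop}

\begin{proof}
There are at most $(en/d)^d$ sets of size at most $d$, so the upper bound follows from Theorem \ref{thm:main} and H\"older's inequality. The lower bound is \eqref{eq:random} below.
\end{proof}

\subsection{Learning bounded low-degree functions}
We adapt the algorithm of \cite{EI}. The slice has no characters, but a Parseval frame serves equally well. For $|S|\le k$, let $\chi_S$ be the function on $\Sl_{n,k}$ with $\widehat{\chi_S}=\Pi_{|S|}\delta_S$. Parseval's identity gives
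\begin{equation}\label{eq:frame}
\widehat f(S)=\E[f\chi_S],\qquad f=\sum_S\widehat f(S)\chi_S,\qquad
\Big\|\sum_Sb_S\chi_S\Big\|_2\le\|b\|_2 .
\end{equation}
By \eqref{eq:kernel}, $|\chi_S|\le w_{|S|}^{-1/2}$, since each polynomial \eqref{eq:elementary} is bounded by $1$. From $t^{\underline j}\ge(t/e)^j$ for $t\ge j$ we get $w_j\ge(p/(2e^2))^j$. Therefore $|\chi_S|\le\beta^d$ whenever $|S|\le d$.

\begin{prop}\label{prop:learning}
Let $f:\Sl_{n,k}\to[-1,1]$ have degree at most $d$, let $\eps,\delta\in(0,1)$, and let
\[
N\ge\frac{36\,\beta^{2d}}{\eps^{d+1}}\log\frac{2(n+1)^d}\delta .
\]
From $N$ samples $(X_l,f(X_l))$, with the $X_l$ independent and uniform on $\Sl_{n,k}$, one can construct a function $h$ such that $\|f-h\|_2^2\le\eps$ with probability at least $1-\delta$.
\end{prop}

\begin{proof}
Put $b:=\frac13\eps^{(d+1)/2}\beta^{-d}$ and $\alpha_S:=\frac1N\sum_lf(X_l)\chi_S(X_l)$ for $|S|\le d$. The summands have mean $\widehat f(S)$, variance at most $1$, and modulus at most $\beta^d\le1/b$. By Bernstein's inequality,
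\[
\Pr\{|\alpha_S-\widehat f(S)|>b\}\le2e^{-Nb^2/4}.
\]
There are at most $(n+1)^d$ sets $S$. So with probability at least $1-\delta$, all the errors are at most $b$. Assume that this happens, and let
\[
h:=\sum_{S:\,|\alpha_S|>2b}\alpha_S\chi_S .
\]
If $S$ is retained, its coefficient is in error by at most $b<|\widehat f(S)|$. If $S$ is discarded, the error is $|\widehat f(S)|\le3b$. In either case the squared error is at most $(3b)^{2-q_d}|\widehat f(S)|^{q_d}$. By \eqref{eq:frame} and Theorem \ref{thm:main},
\[
\|f-h\|_2^2\le(3b)^{\frac2{d+1}}\beta^{\frac{2d}{d+1}}=\eps .\qedhere
\]
\end{proof}

Thus, for fixed degree, accuracy and confidence, $O(\log n)$ samples suffice on every slice of density bounded below.

\appendix
\section{Optimality of the exponent and of the density factor}\label{sec:sharp}

For $d=1$ and even $n$, take $f=\sum_{i\le n/2}x_i-\sum_{i>n/2}x_i$. Then $\|f\|_\infty=k$ and $\|\widehat f\|_1=n\sqrt{w_1}\ge n\sqrt{p/2}$. The ratio is at least $\sqrt{n/(2k)}$, so \eqref{eq:main} is sharp up to an absolute constant.

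For general $d\le k$ and $n\ge3d$, we use a random construction of Kahane--Salem--Zygmund type. Put $D:=\binom nd$, and let $\widehat f$ be the image under $\Pi_d$ of a standard real Gaussian vector. By symmetry, each $\widehat f(S)$ with $|S|=d$ has variance
\[
\frac{\dim\Hm_d}D=1-\frac d{n-d+1}\ge\frac12 .
\]
Hence $\E\|\widehat f\|_1\ge D/\sqrt\pi$. By symmetry and Parseval's identity, each value $f(x)$ is a centered Gaussian of variance $\dim\Hm_d\le D$. Hence
\[
\E\|f\|_\infty\le\sqrt{2D\log\Big(2\binom nk\Big)}\le2\sqrt{Dk\log(en/k)} .
\]
Since $f\ne0$ almost surely, some nonzero realization satisfies
\begin{equation}\label{eq:random}
\|\widehat f\|_1\ge\frac{\sqrt D}{4\sqrt{k\log(en/k)}}\,\|f\|_\infty .
\end{equation}
By H\"older's inequality and $D\ge(n/d)^d$, the same function satisfies, for $1\le q\le2$,
\[
\|\widehat f\|_q\ge\frac{(n/d)^{d(\frac1q-\frac12)}}{4\sqrt{k\log(en/k)}}\,\|f\|_\infty .
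\]
If $q<q_d$ and $k=\lfloor n/2\rfloor$, this ratio is unbounded in $n$. So the exponent in Theorem \ref{thm:main} cannot be lowered. If $q=q_d$, the ratio equals
\[
\frac14\sqrt{\frac n{dk\log(en/k)}},
\]
which matches the factor $\sqrt{n/k}$ in \eqref{eq:main} up to the logarithm.

\end{document}
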